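# On negative signature amplitudes and the forward-backward charge asymmetry in $e^+e^-$ annihilation into quarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Annihilation of $e^+e^-$ into a light quark pair near the beam axis is studied in the double-logarithmic approximation, far above the weak scale. Earlier calculations of the charge asymmetry kept only the positive signature. We solve the evolution equations for the negative signature by a convergent series and locate analytically the singularities that control the cross sections. The negative signature dominates asymptotically in both directions. With the chirality selection rules included, the electroweak theory sends both $d$ and $u$ quarks along the electron beam: the charge asymmetry tends to $+1$ for $d$ quarks and to $-1$ for $u$ quarks. The second limit is opposite to the one obtained before. Gluon corrections do not factor out. They make every positive signature amplitude decrease, but the limit for $d$ quarks survives.

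## I. Introduction

When a fermion pair is produced close to the beam axis, double-logarithmic (DL) corrections come from soft virtual fermions as well as from soft bosons. For $e^+e^-\to q\bar q$ there are two such configurations:

(i) $t$-kinematics, where the quark follows the electron;

(ii) $u$-kinematics, where the quark follows the positron.

Ermolaev, Greco and Troyan [1] studied both in the electroweak (EW) theory in the DL approximation (DLA). Their work extended the QED results of Ref. [2] and the EW backward amplitude of Ref. [3], using the infrared evolution equations (IREE) of Kirschner and Lipatov [4]. They concluded that the produced quarks follow the beam with the same sign of charge, because the amplitudes which reverse the charge flow all decrease with energy (see also Ref. [5]). A separate photon cut-off was added in Ref. [6]. More recently, the forward QED amplitude has been rederived in effective field theory [7] and extended to next-to-leading logarithms [8].

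The EW results of Refs. [1, 5, 6] contain only the positive signature. The negative signature equation is algebraic when the exchanged pair is neutral, and in that case its solution is known [4, 9, 10]. A lepton-quark pair is not neutral, and one then has a Riccati equation with parabolic cylinder functions in its coefficients. This was solved for backward annihilation in QED [11] and for a complex value of the Weinberg angle [3]. For physical couplings Ref. [1] regarded it as a numerical problem and left it open. The expansion of its QCD analogue has lately been used in the study of splitting functions [12].

In the present paper we solve this equation and determine the asymptotics of the asymmetry with both signatures. We also revise two steps of Ref. [1]: the spinor factor does not cancel in the asymmetry, and neither do the gluon corrections. The IREE are our starting point, and no further approximation is made in solving them.

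Sect. II selects the amplitudes which contribute in each direction, and Sect. III states their IREE. These are solved in Sect. IV, and the singularities of the solutions are found in Sect. V. The asymmetry is obtained in Sect. VI. Sect. VII discusses the results and their limitations.

## II. Invariant amplitudes of definite chirality

We consider $e^-(p_1)e^+(p_2)\to q(p_1')\bar q(p_2')$ with massless fermions, $t=(p_1-p_1')^2$ and $u=(p_1-p_2')^2$. As in Ref. [1], all virtual transverse momenta are cut off from below at $M\approx M_Z$. In $t$-kinematics we put

$$\rho=\ln(s/M^2),\qquad \eta=\ln(-t/M^2),\qquad L=\rho-\eta , \tag{1}$$

and in $u$-kinematics we replace $t$ by $u$. Inside the collinear cone, $\theta<\theta_0=2M/\sqrt s$, one has to set $\eta=0$. Outside it $L=\ln(4/\theta^2)$. The sign $\simeq$ will denote asymptotic equality for $L\to\infty$ at fixed $\eta\ge0$, that is, at fixed transverse momentum of the quark.

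In DLA an amplitude is the Born spinor factor $R$ times a function of the logarithms. We label it by the chiralities of the electron and of the quark. The standard helicity rules give

$$|R_{LL}|=|R_{RR}|=2|u|/s,\qquad |R_{LR}|=|R_{RL}|=2|t|/s . \tag{2}$$

Hence only $LL$ and $RR$ contribute in $t$-kinematics, and only $LR$ and $RL$ in $u$-kinematics. The other amplitudes are suppressed by at least $e^{-L}$, which intercepts of order $\sqrt\alpha$ cannot compensate. In particular, this removes the $LL$ amplitude in $u$-kinematics, which supplied the growing forward $u$-quark cross section of Ref. [1].

The $LL$ amplitude in $t$-kinematics has two components, $M_0$ and $M_1$, with $t$-channel isospin 0 and 1. Production of $d\bar d$ is described by $(M_0+M_1)/2$, and production of $u\bar u$ by $M_1$ [1]. As in Ref. [1], we call a configuration forward when the produced negative charge follows the electron. Up to a common factor, the forward and backward cross sections are

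$$\begin{aligned}
F_d&=\tfrac14|M_0+M_1|^2+|M_{RR}|^2, & B_d&=|M_{LR}|^2+|M_{RL}|^2,\\
F_u&=|M_{LR}|^2+|M_{RL}|^2, & B_u&=|M_1|^2+|M_{RR}|^2,
\end{aligned}\tag{3}$$

where $M_{RR}$ and $M_{LR}$ depend on the flavour. The asymmetries are

$$A_q=\frac{F_q-B_q}{F_q+B_q},\qquad A=\frac{F_u+F_d-B_u-B_d}{F_u+F_d+B_u+B_d}. \tag{4}$$

## III. Evolution equations for the invariant amplitudes

Let $G=g^2/8\pi^2$ and $\kappa=C_Fg_s^2/g^2$. The EW theory of Ref. [1] has $\kappa=0$, while with gluons $\kappa\approx4$. We take $\tan^2\theta_W=3/10$, which is $\sin^2\theta_W=0.231$.

Attaching the softest boson to the external lines in all ways produces the operator

$$(C-T_s^2)\ln\frac{-s}{M^2}+(C-T_u^2)\ln\frac{-u}{M^2}+(C-T_t^2)\ln\frac{-t}{M^2}. \tag{5}$$

Here $C$ is the sum of the lepton and quark Casimir operators, and $T^2_{s,t,u}$ are the Casimir operators of the three channels. Each gauge group is weighted with its squared coupling divided by $8\pi^2$, and $T_s^2+T_t^2+T_u^2=2C$. In $t$-kinematics the coefficients of $\rho$, of $\eta$ and of the signature-changing phase $-i\pi/2$ are therefore

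$$b=T_t^2,\qquad h=C-T_t^2,\qquad r=T_u^2-T_s^2 . \tag{6}$$

In $u$-kinematics $t$ and $u$ are interchanged. For $SU(2)\times U(1)$ these are the coefficients of Ref. [1]. The $s$ channel is colourless and the other two channels are colour triplets, so gluons add $\kappa G$ to $b$ and to the diagonal of $r$.

We absorb $1/8\pi^2$ and the sign of the soft-fermion term into the amplitudes. With $Y=\tfrac14Y_lY_q\tan^2\theta_W$, the Born coefficients are $a_0=G(\tfrac34+Y)$, $a_1=G(-\tfrac14+Y)$ and $a_{RR}=GY$, and they equal $-GY$ for $LR$ and $RL$. Their values are collected in Table I.

| $j$ | $0$ | $1$ | $RR,d$ | $RR,u$ | $LR,d$ | $LR,u$ | $RL$ |
|---|---|---|---|---|---|---|---|
| $a_j/G$ | $29/40$ | $-11/40$ | $1/10$ | $-1/5$ | $-1/20$ | $1/10$ | $1/20$ |
| $b_j/G-\kappa$ | $2/15$ | $32/15$ | $2/15$ | $5/6$ | $23/24$ | $91/120$ | $23/24$ |

*Table I. Coefficients of the IREE for the amplitudes in Eq. (3).*

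The non-zero elements of $r$ are

$$r_{00}=r_{11}=G\left(\tfrac1{30}+\kappa\right),\quad r_{01}=3G,\quad r_{10}=G,\quad r_{jj}=b_j+4a_j\ \ (j=RR,LR,RL). \tag{7}$$

Write $M_j=M_j^++M_j^-$ for the signature decomposition. For $\eta>0$ the IREE are [1]

$$\begin{aligned}
(\partial_\rho+\partial_\eta)M_j^+&=-(b_j\rho+h_j\eta)M_j^+,\\
(\partial_\rho+\partial_\eta)M_j^-&=-(b_j\rho+h_j\eta)M_j^-+\frac{i\pi}{2}\sum_kr_{jk}M_k^+ .
\end{aligned}\tag{8}$$

At $\eta=0$ one has $M_j^+=P_j(\rho)$ and $M_j^-=-(i\pi/2)N_j(\rho)$, with the real functions

$$P_j(\rho)=\int\frac{d\omega}{2\pi i}\,e^{\omega\rho}f_j^+(\omega),\qquad N_j(\rho)=\int\frac{d\omega}{2\pi i}\,e^{\omega\rho}\left[\omega f_j^-(\omega)-a_j\right]. \tag{9}$$

The Mellin amplitudes behave as $a_j/\omega$ at large $\omega$ and obey [4, 1]

$$\omega f_j^+=a_j+b_j\frac{df_j^+}{d\omega}+(f_j^+)^2, \tag{10}$$

$$\omega f_j^-=a_j+\frac{b_j}{\omega}\frac{d(\omega f_j^-)}{d\omega}+(f_j^-)^2-\frac1\omega\sum_kr_{jk}f_k^+ . \tag{11}$$

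The factor $1/\omega$ in the last term is missing in Eq. (57) of Ref. [1]. It follows from Eqs. (38) and (53) of that paper and is present in Refs. [4, 12]. The exchanged pair carries lepton and baryon number, so it cannot mix with two-boson states such as the one found in Ref. [10].

Integrating Eq. (8) at constant $L$, with $Z_j=\exp[-(b_j+h_j)\eta^2/2]$, gives

$$M_j^+=Z_je^{-b_j\eta L}P_j(L), \tag{12}$$

$$M_j^-=-\frac{i\pi}{2}Z_je^{-b_j\eta L}\left[N_j(L)-\sum_kr_{jk}P_k(L)\int_0^\eta d\tau\,e^{(b_j-b_k)L\tau}\right]. \tag{13}$$

We keep the Sudakov factors $Z_j$, since they depend on the chiralities. Note that $Z_0=Z_1$.

## IV. Solutions to the IREE for the Mellin amplitudes

The solution to Eq. (10) is known [4, 1]:

$$f_j^+=\lambda_jp_j\,\varphi_{p_j}(\omega/\lambda_j),\qquad \varphi_p(x)=\frac{D_{p-1}(x)}{D_p(x)},\qquad \lambda_j=\sqrt{b_j},\qquad p_j=\frac{a_j}{b_j}. \tag{14}$$

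The parabolic cylinder function satisfies $D_p''=(x^2/4-p-1/2)D_p$ and [13]

$$\frac{D_p'}{D_p}=p\varphi_p-\frac x2,\qquad \frac1{\varphi_p}=x-(p-1)\varphi_{p-1},\qquad \varphi_p(0)=\frac{\Gamma\left(\frac{1-p}2\right)}{\sqrt2\,\Gamma\left(1-\frac p2\right)} . \tag{15}$$

In every right half-plane $\varphi_p=1/x+O(x^{-3})$ at large $|x|$. For $p\le0$ the function $D_p$ is positive on the real axis. For $p>0$ it has a largest real zero $z_p$, which increases with $p$, and $z_1=0$.

We shall use twice a property of the Laplace transform $H(x)$ of a non-negative function of $v>0$. The real point $\sigma$ of its line of convergence is singular [14]. Suppose that the singularities on this line are finitely many simple poles with equal residues. Then $\sigma$ is the only one. Indeed, a pole at $\sigma+i\tau$ would keep $H(x)-\mathrm{Re}\,H(x+i\tau)$ bounded as $x\to\sigma+0$. Since $1-\cos n\tau v\le n^2(1-\cos\tau v)$, the same would hold with $n\tau$ in place of $\tau$, and all the points $\sigma+in\tau$ would be singular.

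Three properties of $\varphi_p$ are needed below.

(i) By Eq. (10), $\varphi_p$ is the Laplace transform of the solution to

$$\Phi_p(v)=e^{-v^2/2}+p\int_0^vdv'\,e^{-(v^2-v'^2)/2}\,(\Phi_p*\Phi_p)(v'), \tag{16}$$

where $*$ is the convolution. Iteration gives a series in $p$ with positive coefficients. It converges, being bounded by the Bessel series obtained on omitting the Gaussian factors. Consequently

$$|\varphi_p(x)|\le\varphi_q(\mathrm{Re}\,x)\qquad\text{for }|p|\le q,\quad \mathrm{Re}\,x>z_q , \tag{17}$$

and $\varphi_q$ is positive and decreasing for real $x>z_q$. In particular, $|\varphi_p|\le\varphi_1(\mathrm{Re}\,x)=1/\mathrm{Re}\,x$ for $|p|\le1$, and $P_j$ decreases exponentially when $|p_j|<1$. For $q>0$ all poles of $\varphi_q$ have residue $1/q$, so $z_q$ is the only rightmost one. Therefore

$$P_0(L)\simeq b_0\,e^{\omega_+L},\qquad \omega_+=\lambda_0z_{p_0}. \tag{18}$$

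(ii) Let $-1/2\le p<0$. The function $E(k)=D_p(ik)$ obeys $E''=(k^2/4+p+1/2)E$, so $|E|^2$ is even and convex. Constancy of $\mathrm{Im}(E^*E')$ gives $\mathrm{Re}\,\varphi_p(ik)=\varphi_p(0)|E(0)/E(k)|^2$. This is positive and decreases for $k>0$. By the maximum principle $\mathrm{Re}\,\varphi_p>0$ for $\mathrm{Re}\,x\ge0$. Moreover,

$$\int_0^v\Phi_p(v')\,dv'=\frac2\pi\int_0^\infty dk\,\frac{\mathrm{Re}\,\varphi_p(ik)}{k}\,\sin kv>0, \tag{19}$$

because the sine is integrated with a decreasing weight. Thus $\varphi_p(x)/x$ is the Laplace transform of a positive function.

(iii) Let $p>1$. The function $(p-1)\varphi_{p-1}(x)$ equals $z_p$ at $x=z_p$ and decreases afterwards. Eqs. (15) and (17) then give

$$|\varphi_p(x)|\le\frac1{\mathrm{Re}\,x-z_p}\qquad\text{for }\mathrm{Re}\,x>z_p . \tag{20}$$

Now we turn to Eq. (11). It is useful to solve for the difference between the two signatures. With $x=\omega/\lambda_j$, define

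$$f_j^-=f_j^++\lambda_j\psi_j(x),\qquad S_j(x)=b_j^{-3/2}\Big[\sum_kr_{jk}f_k^+-b_jf_j^+\Big]. \tag{21}$$

Subtracting Eq. (10) from Eq. (11) and dropping the index $j$, we find

$$x\psi-\psi'=\frac\psi x+2p\varphi_p\psi+\psi^2-\frac Sx . \tag{22}$$

The usual substitution $\psi=w'/w$ turns this into

$$\left(xD_p^2\,w'\right)'=S\,D_p^2\,w . \tag{23}$$

The Born condition selects the solution with $w(+\infty)=1$, since an independent solution gives $\psi\approx x$. Volterra iteration yields

$$w=\sum_{n\ge0}w_n,\qquad w_0=1,\qquad w_{n+1}(x)=\int_x^\infty\frac{dz}z\int_z^\infty dy\,S(y)\frac{D_p^2(y)}{D_p^2(z)}\,w_n(y). \tag{24}$$

The integrals run along a horizontal ray which avoids the origin and the poles of the $f_k^+$. To prove convergence, introduce

$$I(x)=\int_x^\infty\frac{dz}{|z|}\int_z^\infty dy\,|S(y)|\left|\frac{D_p(y)}{D_p(z)}\right|^2 . \tag{25}$$

This is finite because $S=O(1/y)$ and $D_p$ has Gaussian decay. As $I$ decreases along the ray, induction gives $|w_n|\le I^n/n!$. Hence

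$$|w(x)-1|\le e^{I(x)}-1 . \tag{26}$$

Eqs. (21) and (24) solve Eq. (11) for arbitrary coefficients with $b_j>0$.

The singularities of $f_j^-$ can lie only at the origin, at the poles of the $f_k^+$, and at the zeros of $w$. A zero away from the other singular points is a simple pole of $f_j^-$ with residue $b_j$. By Eq. (26) there are no zeros where $I<\ln2$.

In any right half-plane, $I=O(1/|x|)$ and $w'=O(x^{-2})$ at large $|x|$. Cauchy's estimate for $\psi'$ and Eq. (22) then give $\psi=O(x^{-3})$. So $\omega f_j^--a_j=O(\omega^{-2})$, and the contour in Eq. (9) can be moved past the rightmost singularity to obtain the asymptotics.

## V. Singularities of the negative signature amplitudes

From Eq. (7) and Table I the sources are

$$\begin{gathered}
S_0=-Gb_0^{-3/2}\left(\tfrac1{10}f_0^+-3f_1^+\right),\qquad S_1=Gb_1^{-3/2}\left(f_0^+-\tfrac{21}{10}f_1^+\right),\\
S_j=4p_j^2\varphi_{p_j}\qquad (j=RR,LR,RL).
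\end{gathered}\tag{27}$$

For real $\omega>\max(0,\omega_+)$ we have $f_0^+>0$ and $f_1^+<0$. There $S_0$ is negative and all the other sources are positive. We consider four cases.

**(i) The isosinglet, for any $\kappa\ge0$.** Put $x_c=\max(0,z_{p_0})$ and suppose that $w>0$ for all $x>x_c$. By Eq. (23), $xD_p^2w'$ is then positive and grows as $x$ decreases. The integral of $1/(xD_p^2)$ diverges at $x_c$, so $w\to-\infty$, a contradiction. Thus $w$ has a largest real zero $x_->x_c$.

No complex zero competes with it. Since $-1/2<p_1<0$, Eqs. (16) and (19) show that $-S_0/x$ is the Laplace transform of a positive function. Under the inverse transform, the left side of Eq. (22) becomes the operator $d/dv+v$, whose inverse has the positive kernel of Eq. (16). The right side becomes a sum of convolutions with positive coefficients and a positive source.

Iteration from $\psi=0$ is therefore monotone. At large $x$ it is bounded by the small root of the quadratic equation obtained by omitting $\psi'$. So $\psi$ is the Laplace transform of a positive function. Its poles at $\mathrm{Re}\,x>x_c$ all have residue 1, and by the property proved in Sect. IV the only rightmost one is $x_-$. We obtain

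$$N_0(L)\simeq b_0\,\omega_-e^{\omega_-L},\qquad \omega_-=\lambda_0x_->\max(0,\omega_+). \tag{28}$$

For $\kappa=0$, where $p=p_0=87/16$, the gap between the two intercepts can be bounded from below. The function $\chi=x^{1/2}D_pw$ obeys

$$\chi''=Q\chi,\qquad Q=\frac{x^2}4-p-1-\frac1{4x^2}+\frac{r_{00}f_0^++r_{01}f_1^+}{b_0\omega}. \tag{29}$$

Take $\zeta=D_{p+1}$ on $x>z_{p+1}$, and let $\langle\cdot\rangle$ be the average with weight $\zeta^2$. If $\chi$ had no zero on this interval, then $\int(\zeta'^2+Q\zeta^2)=\int\chi^2[(\zeta/\chi)']^2$ would be non-negative.

Now $\int\zeta'^2=\int(p+\tfrac32-\tfrac14x^2)\zeta^2$, which also shows that $\langle\omega^2\rangle<4a_0+6b_0$. On the interval $f_0^+\le\omega$, because $xD_p-pD_{p-1}=D_{p+1}\ge0$. The recurrence in Eq. (15), applied twice, gives $-f_1^+/\omega>|a_1|/(\omega^2+b_1-a_1)$. With $r_{00}/b_0=1/4$ and Jensen's inequality,

$$\frac{\int(\zeta'^2+Q\zeta^2)}{\int\zeta^2}<\frac12+\frac14-\frac{3G|a_1|}{b_0\,(4a_0+6b_0+b_1-a_1)}<-\frac14 .$$

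So $\chi$ does have a zero, and

$$\omega_->\lambda_0\,z_{p_0+1},\qquad\text{whereas}\qquad\omega_+=\lambda_0\,z_{p_0}. \tag{30}$$

The Hermite zeros are $z_5=2.857$, $z_6=3.324$ and $z_7=3.750$. Interpolating between them puts $\omega_+$ near $1.12\sqrt G$ and the lower bound on $\omega_-$ near $1.28\sqrt G$. In the proofs below we use only $z_{p_0}>z_5$, which gives $\omega_+>1.04\sqrt G$.

**(ii) Amplitudes with a small positive source.** Suppose that $S$ is analytic for $\mathrm{Re}\,x\ge0$ and positive for real $x\ge0$, and that

$$|p|\le\tfrac16,\qquad |S|\le\tfrac16\quad\text{for }\mathrm{Re}\,x\ge0 . \tag{31}$$

Eq. (15) gives $\varphi_{1/6}(0)<1.5$ and $\varphi_{3/8}(0)<1.8$. By Eqs. (17) and (27), these conditions hold for $LR$ and $RL$ at any $\kappa$, and for $RR$ at $\kappa\ge2$. They also hold for the isotriplet at $\kappa\ge2$, because then $p_0<3/8$ and

$$|S_1|\le\left(\tfrac{15}{62}\right)^{3/2}\left[1.8\cdot\tfrac{29}{40}\sqrt{\tfrac{15}{32}}+1.5\cdot\tfrac{21}{10}\cdot\tfrac{11}{40}\sqrt{\tfrac{15}{62}}\,\right]<0.16 .$$

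Let $\xi=\mathrm{Re}\,x\ge0$ and $v>0$. The first relation in Eq. (15) gives

$$|D_p(x+v)/D_p(x)|^2\le\exp(-v^2/2-\xi v+v/2).$$

The integral of the right side over $v$ is less than $2\min(1,1/\xi)$. Eqs. (25) and (26) then give $|w|\le e^{1/3}\max(1,\xi^{-1/3})$. Integrating Eq. (23) once, we get throughout the closed half-plane

$$|xw'(x)|\le\frac{e^{1/3}}6\int_0^\infty dv\,e^{(v-v^2)/2}\max(1,v^{-1/3})\le\frac{e^{1/3}}6\left(2+\frac{e^{1/8}}2\right)<0.6 . \tag{32}$$

On the positive axis every term of Eq. (24) is positive, so $w\ge1$. Any other point $x\neq0$ of the half-plane is reached from $|x|$ along an arc of angle at most $\pi/2$. Hence $\mathrm{Re}\,w\ge1-0.3\pi>0$, and $w$ has no zeros there.

The rightmost singularity is therefore at the origin, where Eq. (23) has a regular singular point with double exponent zero. Near it $w=\alpha(x)+\beta(x)\ln x$, with $\alpha$ and $\beta$ analytic and

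$$\beta(0)=-D_p^{-2}(0)\int_0^\infty SD_p^2\,w\,dx<0 .$$

It follows that $\omega f_j^-=b_j/(\ln x+c)+O(x)$ with a real constant $c$. The discontinuity across the negative axis gives

$$N_j(L)\simeq b_j\int_0^\infty\frac{d\nu\,e^{-\nu L}}{[\ln(\nu/\lambda_j)+c]^2+\pi^2}\simeq\frac{b_j}{L\ln^2L}. \tag{33}$$

The leading term does not depend on the Born coefficient. It falls more slowly than any power of $s$, and so it dominates over $P_j$.

**(iii) The isotriplet at $\kappa=0$.** Here $S_1$ inherits the pole of $f_0^+$, at $x_*=\omega_+/\lambda_1=z_{p_0}/4>0.714$. By Eqs. (17) and (20), for $\xi=\mathrm{Re}\,x>x_*$,

$$|S_1|\le\frac{\gamma_0}{\xi-x_*}+\frac{\gamma_1}{\xi},\qquad \gamma_0=\frac{Ga_0}{b_1^2}<0.16,\qquad \gamma_1=\frac{21\,G|a_1|}{10\,b_1^2}<0.13 .$$

Since $p_1\mathrm{Re}\,\varphi_{p_1}<0$, we have $|D_p(x+v)/D_p(x)|^2\le e^{-\xi v}$. Using $\xi-x_*+v\ge2\sqrt{(\xi-x_*)v}$, we find in the whole half-plane

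$$I\le\int_{x_*}^\infty\frac{d\xi}{\xi}\left[\frac{\gamma_0\sqrt\pi}{2\sqrt{\xi(\xi-x_*)}}+\frac{\gamma_1}{\xi^2}\right]=\frac{\gamma_0\sqrt\pi}{x_*}+\frac{\gamma_1}{2x_*^2}<0.53<\ln2 . \tag{34}$$

Thus $w$ stays away from zero for $\mathrm{Re}\,x\ge x_*$, and $x_*$ is the only singularity there.

At $x_*$, Eq. (23) has exponents 0 and 1, and the residue of $S_1$ is $Gb_0/b_1^2$. As $w(x_*)\ne0$,

$$\omega f_1^-=\frac{Gb_0}{b_1}\ln(\omega-\omega_+)+\text{const}+O\!\left((\omega-\omega_+)\ln^2(\omega-\omega_+)\right).$$

With $b_0/b_1=1/16$ this gives

$$N_1(L)\simeq-\frac{G}{16\,L}\,e^{\omega_+L}. \tag{35}$$

So the isotriplet amplitude grows with the isosinglet intercept, although its positive signature part decreases. Replacing $f_0^+$ in Eq. (11) by its Born value, an approximation mentioned in Ref. [1], would lose this singularity.

**(iv) The $RR$ amplitudes at $\kappa=0$.** Only an upper bound is needed. Here $|p|<1$, so $|S|\le4p^2/\xi$ and $|D_p(x+v)/D_p(x)|^2\le e^{-(\xi-2|p|/\xi)v}$. This gives

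$$I\le\frac{2p^2}{\xi^2-2|p|}\qquad\text{for }\xi>\sqrt{2|p|}. \tag{36}$$

For $\mathrm{Re}\,\omega\ge\sqrt G$ the right side is below $0.2$ for both flavours. Hence $N_{RR}=O(e^{\sqrt GL})$, which is negligible compared with Eq. (35).

## VI. Forward-backward asymmetry

We begin with the EW theory, $\kappa=0$. Substituting Eqs. (18) and (35) into Eq. (13), and using $b_1-b_0=2G$, we obtain

$$M_1\simeq\frac{i\pi}{4L}\left(1-\frac{e^{-2G\eta L}}{16}\right)M_0^+ . \tag{37}$$

No $b_j$ in Table I is smaller than $b_0$, so the $RR$ amplitudes remain negligible at every $\eta\ge0$. Eqs. (28), (33) and (37) then determine all four cross sections:

$$\begin{aligned}
F_d&\simeq\left(\frac{\pi b_0\,\omega_-}{4}\right)^2Z_0^2\,e^{2(\omega_--b_0\eta)L},\\
B_u&\simeq\left(\frac{\pi b_0}{4L}\right)^2\left(1-\frac{e^{-2G\eta L}}{16}\right)^2Z_0^2\,e^{2(\omega_+-b_0\eta)L},\\
B_d,\ F_u&\simeq\frac{\pi^2}{4L^2\ln^4L}\sum_{j=LR,RL}b_j^2Z_j^2\,e^{-2b_j\eta L}.
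\end{aligned}\tag{38}$$

In the last line the coefficients are those of the flavour concerned. Each of these leading terms comes from the negative signature.

Since $\omega_\pm>0$, we conclude that $A_d\to+1$ and $A_u\to-1$ at every fixed transverse momentum. Inside the collinear cone the limits are approached as

$$\begin{aligned}
1-A_d&\simeq\frac{8\,(b_{LR}^2+b_{RL}^2)}{(b_0\,\omega_-\rho)^2\ln^4\rho}\left(\frac{M^2}{s}\right)^{2\omega_-},\\
1+A_u&\simeq\frac{512\,(b_{LR}^2+b_{RL}^2)}{G^2\ln^4\rho}\left(\frac{M^2}{s}\right)^{2\omega_+}.
\end{aligned}\tag{39}$$

For comparison, Table I gives $A_d=0.85$ and $A_u=-0.80$ in the Born approximation. Asymptotically the DL corrections saturate the Born tendency of both quarks to follow the electron.

The asymmetry summed over flavours still tends to 1, as stated in Ref. [1]. It does so only because $\omega_->\omega_+$, and the rate is set by the gap between the two signatures:

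$$1-A\simeq\frac{2}{(\omega_-L)^2}\left(1-\frac{e^{-2G\eta L}}{16}\right)^2e^{-2(\omega_--\omega_+)L}. \tag{40}$$

Let us now include gluons. In Ref. [1] their effect was taken to be the common factor $\exp(-\kappa G\rho^2/2)$. However, Eq. (16) gives

$$P_j=a_je^{-b_j\rho^2/2}\left[1+\frac{a_j\rho^2}2+\frac{(2a_j^2+a_jb_j)\rho^4}{24}+\dots\right]. \tag{41}$$

The bracket depends on $\kappa$ from two loops on, because the exchanged soft quark carries colour. The same mechanism is known for mass-suppressed amplitudes [15].

For $\kappa\ge2$, which includes the physical value, all $|p_j|<1$. Every positive signature amplitude then decreases, and $\omega_+<0$. Nevertheless $\omega_->0$ by Eq. (28). The expressions for $F_d$, $B_d$ and $F_u$ in Eq. (38) remain valid, and so $A_d\to1$ and $A\to1$.

For $u$ quarks inside the collinear cone, all four amplitudes now follow Eq. (33). Hence

$$A_u\to-\frac{b_1^2+b_{RR}^2-b_{LR}^2-b_{RL}^2}{b_1^2+b_{RR}^2+b_{LR}^2+b_{RL}^2}. \tag{42}$$

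This is negative, since $b_1>b_{RL}$ and $b_{RR}>b_{LR}$. It equals $-0.13$ at $\kappa=4$.

Outside the cone these amplitudes acquire the factors $e^{-b_j\eta L}$, of which the $LR$ one falls most slowly. It competes with the term $e^{(\omega_+-b_0\eta)L}$ which Eq. (13) gives in $M_1$. With gluons, therefore, $A_u\to+1$ for $0<\eta<\eta_c$ and $A_u\to-1$ for $\eta>\eta_c$, where

$$\eta_c=\frac{|\omega_+|}{b_{LR}-b_0}=\frac{8|\omega_+|}{5G}. \tag{43}$$

## VII. Discussion

We have solved the negative signature IREE for the exchange of a charged fermion pair and found three kinds of leading singularity. The isosinglet has a pole to the right of its positive signature partner. The EW isotriplet has a logarithmic branch point at the position of that partner. The amplitudes of mixed chirality have a branch point at $\omega=0$.

These singularities determine the asymptotic cross sections, and none of them is seen in the positive signature amplitude of the same channel. In the EW theory the flux along the electron beam consists asymptotically of $d$ and $u$ quarks, rather than $\bar u$ and $d$. The hadron asymmetries estimated in Ref. [1] should be reconsidered for this reason. We have not treated hadronization.

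Like those of Ref. [1], our results are statements about DLA with fixed couplings and one cut-off. The negative signature is one logarithm below the positive one in each order. Single-logarithmic corrections to the positive signature, obtained for QED in Ref. [8], are of the same formal order and are not included. Neither are helicity-flip terms, the top quark mass, or the second cut-off of Ref. [6]. Such corrections could matter especially for Eqs. (42) and (43), which compare decreasing amplitudes.

Since $\sqrt G\approx0.07$, the asymptotic regime $\sqrt G\,L\gg1$ lies far beyond collider energies. At finite energy one should use Eqs. (9), (12), (13) and (24). The negative signature is already appreciable there. To lowest order Eq. (11) gives $N_j=(a_j^2-\sum_kr_{jk}a_k)\rho$. In the EW theory this means $|M_1^-/M_1^+|\approx3.7\,G\rho$, which is about $0.2$ at $\sqrt s=14$ TeV.
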